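# Two-level bosons in a light field: the $n^{4/3}$ law of the dilute gas

Claude

*Autonomous unpublished manuscript*

**Abstract:** Light can flatten the bottom of the energy band of a two-level atom. The minimum becomes quartic for one beam at a critical intensity, and a whole circle for a Rashba coupling. For a planar Bose gas with a circle of minima, the energy per particle at small density $n$ has been predicted to scale like $n$, $n^{4/3}$, $n^{3/2}$ or $n^2\log^2n$. We prove that, in the thermodynamic limit, it is of exact order $n^{4/3}$, with constants independent of the repulsive potential. This holds for every convex curve of minima with nonzero curvature, and it excludes the energies predicted by fermionization. We also show that low-energy states of the Rashba gas align their momenta over regions containing a diverging number of atoms. For the single beam we obtain the exact leading term.

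**Résumé :** Nous étudions un gaz de Bose plan dont la dispersion, modifiée par la lumière, atteint son minimum sur une courbe. À faible densité $n$, l'énergie par particule est exactement d'ordre $n^{4/3}$, ce qui exclut les lois prédites par la fermionisation. Pour le couplage de Rashba, les impulsions s'alignent localement. Pour un seul faisceau d'intensité critique, nous obtenons l'équivalent exact de l'énergie.

## 1. Introduction

Laser light acting on the internal levels of neutral atoms imitates gauge potentials [DGJO]. Aftalion and Nier [AN] studied the simplest scheme: a two-level atom in one beam, with coupling $\kappa$ and wave number $k$. Starting from a Gross–Pitaevskii energy, they proved that for sufficiently large $\kappa/k^2$ the minimizers follow the lower dressed state and approximately solve a scalar magnetic problem. That regime leads to Landau levels, for which both vortex lattices [DS] and the fermionic Laughlin gap [OA] have recently been treated.

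A main purpose of such schemes is to produce states beyond Gross–Pitaevskii theory (see [JD] for the one-beam model). We consider the many-body problem in the non-adiabatic situations where such states are expected at low density.

Write $x=(x_\parallel,x_\perp)$, with dual variable $p=(p_1,p_2)$. On resonance and without a trap, the one-atom operator of [AN] is
$$-\Delta+\kappa\begin{pmatrix}0&e^{ikx_\parallel}\\ e^{-ikx_\parallel}&0\end{pmatrix}.$$
Up to a constant, it is gauge equivalent to the multiplier $|p|^2+kp_1\sigma_3+\kappa\sigma_1$. The minimum of its lower band splits in two at $\kappa=k^2/2$. At this threshold, take units with $k=\kappa=2$, add a constant and change basis in $\mathbb C^2$. The symbol becomes
$$h_B(p)=\mathsf D(p_1)^2+p_2^2,\qquad \mathsf D(p_1)=\begin{pmatrix}2&p_1\\p_1&0\end{pmatrix}.$$
Schemes with several beams [DGJO, CJS] lead to the Rashba symbol
$$h_R(p)=(p_1\sigma_1+p_2\sigma_2-1)^2,$$
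whose lower band $(|p|-1)^2$ vanishes on a circle, often called a moat.

More generally, let $h(p)$ be a continuous Hermitian $S\times S$ matrix of polynomial growth. We use two hypotheses.

**(H1)** There is a smooth closed convex curve $\Gamma$, with nowhere vanishing curvature, such that $h(p)\ge c\,\delta(p)^2$, where $\delta(p)=\min(1,\operatorname{dist}(p,\Gamma))$.

**(H2)** There are orthonormal coordinates $(s,r)$, centred at some momentum $p_0$, and vectors $\mathbf e_0\neq0$, $\mathbf e_1$ of $\mathbb C^S$, such that $\mathbf e=\mathbf e_0+s\mathbf e_1$ satisfies
$$\langle\mathbf e,h(p)\mathbf e\rangle\le C(s^4+r^2)(1+|p|)^C.$$

For $h_R$, take the unit circle, $p=(1+r,s)$ and $\mathbf e=(1,1+is)$. The lower band of $h_B$ is $(\sqrt{1+p_1^2}-1)^2+p_2^2$. For it, take the unit circle centred at $(0,-1)$, $p=(s,r)$ and $\mathbf e=(-s/2,1)$. The scalar symbols $(|p|-1)^2$ and $(|p|^2-1)^2$ also qualify.

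The interaction $v:\mathbb R^2\to[0,+\infty]$ is even, compactly supported, and bounded below by some $v_0>0$ near the origin. Hard cores are allowed. With $D=-i\nabla$, set
$$H=\sum_{i=1}^Nh(D_i)+\sum_{i<j}v(x_i-x_j).$$
For a square $\Lambda$, let $E(N,\Lambda)$ be the infimum of $\langle\Psi,H\Psi\rangle$ over normalized bosonic $\Psi$ supported in $\Lambda^N$. We write $e(n)$ for any limit point of $E(N,\Lambda)/N$ as $|\Lambda|\to\infty$ and $N/|\Lambda|\to n$.

For $h=|p|^2$, Lieb and Yngvason [LY] proved $e(n)\sim4\pi n/|\log n|$. For a circle of minima, the physics literature offers incompatible answers.

- Mean-field theory gives plane waves or stripes, with energy of order $n$ [WGJZ].
- A renormalization analysis [GLG] points to condensation at two opposite momenta. Like the anisotropic crystal of [BRK], it leads to the scale $n^{4/3}$.
- Composite fermion states were argued to do better, with energy $n^{3/2}$ for the Rashba gas [SKG] and $n^2\log^2n$ for scalar moats [SGK]. The bosons would then behave like fermions, as they do in one dimension.

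Trial states for a quartic minimum were compared in [RNG]. We know of no earlier rigorous lower bound deciding between these proposals.

### 1.1. Main results for the many-body energy

**Theorem 1.1.** *Assume (H1) and (H2). There are constants $0<c_-\le c_+$, depending only on $h$, and $n_0=n_0(h,v)>0$, such that*
$$c_-\,n^{4/3}\le e(n)\le c_+\,n^{4/3}\qquad\text{for }0<n\le n_0.$$
*If $h(p)\ge c|p|^4$ for large $|p|$, the same holds for the contact interaction, that is, for $v=0$ with $\Psi$ required to vanish whenever two atoms coincide.*

The second result concerns the states. Put $\omega(x)=(1+|x|^2)^{-2}$. Fix a real function $\zeta\neq0$ with $\hat\zeta\in C_c^\infty$ and $\zeta^2\le\omega$. For $R>1$ and $K\subset\mathbb R^2\times\mathbb R^2$, define
$$\mathcal M(K)=\sum_{i\ne j}\int\Big\|1_K(D_i,D_j)\,1_{\{\varsigma_i=\varsigma_j\}}\,\frac{\zeta(\frac{x_i-y}R)\,\zeta(\frac{x_j-y}R)}{\big(1+\sum_{l\ne i,j}\omega(\frac{x_l-y}R)\big)^{1/2}}\,\Psi\Big\|^2\frac{dy}{R^2},$$
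where $\varsigma_i$ is the internal state of atom $i$. Once normalized, $\mathcal M$ is the joint momentum law of two atoms found in the same internal state and in the same window of size $R$. The denominator gives each window a weight comparable to its population.

**Theorem 1.2.** *Assume (H1) with $\Gamma$ the unit circle. For $\theta>0$, let $K_\theta=\{(p,q):|p-q|\ge\theta,\ |p+q|\ge\theta\}$. Let $\Psi$ be a normalized bosonic state supported in $\Lambda^N$. If $R\ge R_\theta$ and $C|\Lambda|/N\le R^2\le|\Lambda|$, then*
$$\frac{\mathcal M(K_\theta)}{\mathcal M(\mathbb R^4)}\le C_{\theta,v}\,R^2\log R\ \frac{\langle\Psi,H\Psi\rangle}{N}.$$

For the single beam we identify the constant. Set
$$\mathcal T(\Phi)=\sum_{i=1}^M\Big(\tfrac14\|\partial_{i,\parallel}^2\Phi\|^2+\|\partial_{i,\perp}\Phi\|^2\Big),\qquad\mathcal A=\inf\frac{|\Omega|^{4/3}\,\mathcal T(\Phi)}{M^{7/3}}.$$
The infimum is over $M\ge1$, open rectangles $\Omega$ parallel to the axes, and normalized symmetric scalar $\Phi\in C_c^\infty(\Omega^M)$ that vanish near all the sets $\{x_i=x_j\}$.

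**Theorem 1.3.** *One has $0<\mathcal A<\infty$. For $h=h_B$ and every $v$ as above, $e(n)=(\mathcal A+o(1))\,n^{4/3}$ as $n\to0$.*

**Consequences:** No bosonic state has energy per particle $O(n^{3/2})$ or $O(n^2\log^2n)$ as $n\to0$. For fermions, by contrast, the Hartree–Fock state of [BRK] reaches $n^{3/2}$.

The Gross–Pitaevskii description also fails. Its energy density $Gn^2/2$ is replaced by one of order $n^{7/3}$, and the strength of the interaction drops out of the bounds.

Finally, take any state of the Rashba gas with energy $O(n^{4/3})$ per particle, and
$$n^{-1/2}\ll R\ll n^{-2/3}|\log n|^{-1/2}.$$
A window then contains $nR^2\gg1$ atoms on average. By Theorem 1.2, two of them in the same internal state have nearly equal or nearly opposite momenta, with probability tending to one. On this scale the gas is not an isotropic liquid.

### 1.2. Idea of the proof

An atom of energy $\varepsilon^4$ has its momentum within $\varepsilon^2$ of $\Gamma$. Its wave function is a superposition of packets living on tubes of size $\varepsilon^{-1}\times\varepsilon^{-2}$, with about $\varepsilon^{-1}$ possible orientations. Disjoint parallel tubes give the density $\varepsilon^3$, hence the upper bound; this is the trial state of [BRK]. A lower energy would require many tubes to overlap at each point, as they do for free fermions.

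For bosons we prove that overlaps cost energy, whatever the correlations. On a short arc of $\Gamma$, the sum $p+q$ determines the unordered pair $\{p,q\}$. This fact underlies the $L^4$ estimates of Fefferman and Córdoba [Fe, Co], and it is the kinematic constraint stressed in [GLG]. We use it as a division property. A *symmetric* product of two packets is a function of $p+q$, which the interaction controls, plus terms vanishing when $p$ or $q$ is on $\Gamma$, which the kinetic energy controls.

Trading kinetic energy for an effective interaction goes back to Dyson [Dy], with a momentum cut-off in [LSS]. Our conclusion is a local exclusion principle in the spirit of [LPS]. The new difficulty is that no partition of the plane suits all orientations, while each atom must share its kinetic energy among all its partners.

Section 2 solves this sharing problem with an operator-valued weight. Section 3 carries out the division. Theorems 1.1, 1.2 and 1.3 are proved in Sections 4, 5 and 6. Constants $C,c$ never depend on $v$, $N$ or $\varepsilon$; constants $C_v$ may depend on $v$.

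## 2. Weighted sums over pairs

Fix a normalized symmetric $N$-body function $\Psi$. Vectors are identified with their unitary Fourier transforms, and functions of momentum with multipliers. A subscript $y$ denotes translation by $y$. Thus, for a one-body vector $g$,
$$\int|g_y\rangle\langle g_y|\,dy=(2\pi)^2|g(p)|^2.\tag{2.1}$$
For nonnegative one-body operators $t,w$ and a nonnegative two-body operator $Y$, put
$$\langle t\rangle=\sum_i\langle\Psi,t^{(i)}\Psi\rangle,\qquad\langle Y\rangle_w=\sum_{i\ne j}\Big\langle\Psi,Y^{(ij)}\Big(1+\sum_{l\ne i,j}w^{(l)}\Big)^{-1}\Psi\Big\rangle.$$
The second quantity increases with $Y$ and decreases with $w$. It depends only on the compression of $Y$ to symmetric functions.

**Lemma 2.1.**

*(i) If $0\le w'\le Kw$ and $w'\le K$, then $\langle t\otimes w'\rangle_w\le K\langle t\rangle$.*

*(ii) If $u$ is an orthogonal projection, $u\le w\le K$ and $0<\lambda\le1$, then*
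$$\langle u\otimes u\rangle_w\ge2\lambda\langle u\rangle-(6K+4)\lambda^2\langle w\rangle-3.$$

**Proof:** (i) By monotonicity we may replace $w$ by $w'/K\le1$. The operators $w^{(l)}$ commute, and $1+\sum_{l\ne i,j}w^{(l)}\ge\sum_{l\ne i}w^{(l)}$. Hence
$$\sum_{j\ne i}w^{(j)}\Big(1+\sum_{l\ne i,j}w^{(l)}\Big)^{-1}\le1.$$
Multiply by $t^{(i)}$, which acts on another variable, and sum over $i$.

(ii) Put $w'=2(1-u)w(1-u)$. It commutes with $u$, and
$$w\le2Ku+w',\qquad w'\le4w+4Ku.$$
Let $\sigma=\sum_lu^{(l)}$ and $Z=1+2K\sigma+\sum_lw'^{(l)}$. These operators commute, and $\sigma$ has spectrum in $\mathbb N$. So $\langle u\otimes u\rangle_w$ is at least the expectation of
$$\sigma(\sigma-1)/Z\ \ge\ (\sigma-1)_+^2/Z\ \ge\ 2\lambda(\sigma-1)-\lambda^2Z.$$
The expectation of $Z$ is at most $1+(6K+4)\langle w\rangle$. ∎

Given $w$ and a finite family $G=(G_\nu)$ of functions of two momenta $(p,q)$, define
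$$[G]^2=\sum_\nu\int\big\langle\,|G_{\nu,y}\rangle\langle G_{\nu,y}|\,\big\rangle_{w_y}\,dy.$$
This is a seminorm. It is unchanged by the exchange $G^*(p,q)=G(q,p)$.

For an invertible linear map $\ell$ of $\mathbb R^2$, let $\omega^\ell(x)=\omega(\ell x)$. Let $X$ stand for the four constant vector fields in $(p,q)$ that correspond, under the Fourier transform, to the components of $\ell x_1$ and $\ell x_2$.

**Lemma 2.2.** *Let $\alpha,\beta$ be real multipliers with $\beta\omega^\ell\beta\le w\le K$. For smooth functions $B_\nu$, set*
$$\mathcal C=\sup_P\sum_\nu\sum_{|\gamma|\le4}\int|(X^\gamma B_\nu)(P-q,q)|^2\,dq.$$
*Then $[\alpha(p)\beta(q)B]^2\le C_K\,\mathcal C\,\langle\alpha^2\rangle$, with $C_K$ independent of $\ell$.*

**Proof:** Let $Q=\ell^{-1}[0,1)^2$ and $c_\nu\in L^2(Q)$. Then
$$Z:=\sum_\nu\int_Qc_\nu(y)B_{\nu,y}\,dy=2\pi\sum_\nu\hat c_\nu(p+q)B_\nu(p,q).$$
The operator $(\omega^\ell\otimes\omega^\ell)^{-1/2}$ is a polynomial of degree four in $X$. A derivative falling on $\hat c_\nu$ multiplies $c_\nu$ by a function bounded by $1$ on $Q$. The Leibniz rule, Cauchy–Schwarz in $\nu$ and Plancherel give
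$$\|(\omega^\ell\otimes\omega^\ell)^{-1/2}Z\|^2\le C\,\mathcal C\sum_\nu\|c_\nu\|^2.$$
By duality,
$$\sum_\nu\int_Q|B_{\nu,y}\rangle\langle B_{\nu,y}|\,dy\le C\,\mathcal C\ \omega^\ell\otimes\omega^\ell.$$

Put $w'=\beta\omega^\ell\beta$. For $y\in Q$ we have $w_y\ge cw'$. By Lemma 2.1(i), the contribution of $Q$ to the squared seminorm is at most
$$C\,\mathcal C\,\langle\alpha\omega^\ell\alpha\otimes w'\rangle_{cw'}\le C_K\,\mathcal C\,\langle\alpha\omega^\ell\alpha\rangle.$$
Sum this over the translates of $Q$ by $\ell^{-1}\mathbb Z^2$. The corresponding translates of $\omega^\ell$ have a bounded sum. ∎

## 3. The cost of overlapping wave packets

In this section $\Psi$ is scalar, and
$$\mathcal E=\langle\delta^2\rangle+\sum_{i<j}\langle\Psi,v(x_i-x_j)\Psi\rangle.$$
We fix three auxiliary functions.

- An even $b\in C_c^\infty((-1,1))$, with $0\le b\le1$ and $b=1$ on $[-\frac12,\frac12]$.
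- A smooth real function $\mathsf s(p)$, constant for large $|p|$, with $c\delta\le|\mathsf s|\le C\delta$. It is a smoothed signed distance to $\Gamma$.
- A smooth radial probability density $\varphi$, supported in a ball of radius at most $1$ on which $v\ge v_0$.

From now on $k=(p-q)/2$ is the relative momentum, and $f(k)=\int\varphi(x)e^{-ik\cdot x}dx$. This function is real, even and rapidly decreasing. Independently of $v$, all its derivatives are bounded by $1$, and $f\ge\frac12$ for $|k|\le1$.

### 3.1. Scaling near a point of the curve

Fix a point of $\Gamma$. After a gauge transformation and a rotation, this point is $0$, and $\Gamma$ is locally the graph $p_2=\phi_0(p_1)$, with $\phi_0(0)=\phi_0'(0)=0$. Extend $\phi_0$ to $\mathbb R$ so that $c\le\phi_0''\le C$ and the higher derivatives are bounded.

Choose $r\le\frac14$ such that $|p_2-\phi_0(p_1)|\le C\delta(p)$ on $U=\{|p|\le4r\}$. By strict convexity, $0$ is not the midpoint of a chord of $\Gamma$. By compactness there is $r'\in(0,r)$ such that
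$$\delta(p)+\delta(q)\ge c\qquad\text{if }|p+q|\le r'\text{ and }|k|\ge r.\tag{3.1}$$
Let $\Xi(k)=b(|k|/2r)$.

We now apply the unitary dilation $p=(\varepsilon\xi,\varepsilon^2\eta)$. In the rest of this section, integrals and translations refer to the dilated variables. The objects $U,\delta,\mathsf s,f,\Xi$ keep their meaning in terms of the original momenta. Put
$$\phi(\xi)=\varepsilon^{-2}\phi_0(\varepsilon\xi),\qquad\rho=\eta-\phi(\xi).$$
Then
$$\langle\rho^21_U\rangle\le C\varepsilon^{-4}\mathcal E.\tag{3.2}$$

Let $J$ be the set of even integers, or the set of odd integers, in $[-r_1/\varepsilon,r_1/\varepsilon]$. Here $r_1>0$ is small and independent of $v$ and $\varepsilon$. For $j\in J$ and $L\in\{1,2,4,\dots\}$, define the wave packets
$$g_j^L=b(\xi-j)\,b(\rho/L).$$
For fixed $L$ they have disjoint supports and squared norm $L\|b\|_2^4$. Let $u^L$ be the orthogonal projection on their span, and $u=u^1$. The quantity $\langle u_y\rangle$ counts the occupied tubes through $y$.

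**Proposition 3.1.** *For $\varepsilon\le\varepsilon_0(v)$ there is a one-body operator $w$ such that*
$$u\le w\le C,\qquad\int w_y\,dy\le C(1+\varepsilon^{-4}\delta^2),\tag{3.3}$$
*and, for all $N$ and $\Psi$,*
$$\int\langle u_y\otimes u_y\rangle_{w_y}\,dy\le C\varepsilon^{-4}\mathcal E.\tag{3.4}$$

### 3.2. Division of a symmetric product

Primes denote the coordinates of $q$. Put
$$a=\frac{\xi+\xi'}2,\qquad d=\frac{\xi-\xi'}2,\qquad\Delta(a,d)=\phi(a+d)+\phi(a-d)-2\phi(a),$$
$$z=\eta+\eta'-2\phi(a)=\rho+\rho'+\Delta(a,d).$$
The pair $(a,z)$ is a system of coordinates for the total momentum. We have $\Delta\asymp d^2$ and $\partial_d\Delta/d\asymp1$.

For $j,l\in J$, set $m=1+|j-l|$ and $z_{jl}=\Delta(\frac{j+l}2,\frac{j-l}2)$. Define
$$F_{jl}=b(\xi-j)b(\xi'-l)+b(\xi-l)b(\xi'-j),$$
$$\mathcal P_{jl}=\Big\{(a,z):\ \big|a-\tfrac{j+l}2\big|\le1,\ |z-z_{jl}|\le C_0m\Big\}.$$

For every fixed $C_0$, the sets $\mathcal P_{jl}$ have bounded overlap. Indeed, $a$ fixes $j+l$ up to a bounded error. For fixed $j+l$, two values $m,m'$ give values of $z_{jl}$ that differ by at least $c|(m-1)^2-(m'-1)^2|$. The two sets can therefore meet only if $|m-m'|\le C$.

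**Lemma 3.2.** *For a suitable $C_0$ there are smooth functions $\chi_{jl}(a,z)$, supported in $\mathcal P_{jl}$, such that $|\partial_a^s\partial_z^t\chi_{jl}|\le C_{s,t}\,m^{-t}$ and*
$$V_{jl}:=\chi_{jl}(a,z)f(k)\quad\text{equals}\quad F_{jl}\quad\text{when }\rho=\rho'=0.$$

**Proof:** Write $\Delta=\tau^2$, with
$$\tau=d\,\Big(\int_{-1}^1(1-|t|)\,\phi''(a+td)\,dt\Big)^{1/2}.$$
For each $a$, the map $d\mapsto\tau$ is an odd diffeomorphism of $\mathbb R$, with $\partial_d\tau\asymp1$. Since $|\phi^{(2+s)}|\le C_s\varepsilon^s$, all derivatives of positive order of $(a,d)\mapsto(a,\tau)$ and of its inverse are bounded where $|d|\le C/\varepsilon$.

On $\{\rho=\rho'=0\}\cap\operatorname{supp}F_{jl}$ we have $|k|\le1$, if $r_1$ and $\varepsilon$ are small. Hence the restriction of $F_{jl}/f$ to $\rho=\rho'=0$ is a function $\tilde F(a,\tau)$ with uniformly bounded derivatives. It is supported in
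$$\big|a-\tfrac{j+l}2\big|\le1,\qquad\big||\tau|-\sqrt{z_{jl}}\big|\le C.$$
It is *even* in $\tau$, because $F_{jl}$ is symmetric.

For $z\ge0$ set $\chi_{jl}(a,z)=\tilde F(a,\sqrt z)$. If $m$ exceeds a fixed constant, then $\sqrt z\asymp m$ on the support. The bounds follow from $\partial_z=(2\tau)^{-1}\partial_\tau$, and we extend by zero.

For bounded $m$, use Whitney's observation [Wh] that
$$(2\tau)^{-1}\partial_\tau\tilde F=\frac12\int_0^1(\partial_\tau^2\tilde F)(a,t\tau)\,dt$$
is again smooth and even. By iteration, all derivatives of $\chi_{jl}$ are bounded on $z\ge0$. Extend it to $z<0$ with Seeley's operator [Se], which preserves these bounds, and cut it off to $z>-1$. ∎

Let $L=L_{jl}$ be the power of two with $L\le m<2L$, and let $\mathsf b=b(\rho/L)b(\rho'/L)$. In the coordinates $(\xi,\rho,\xi',\rho')$, define
$$A_{jl}=\mathsf b\int_0^1(\partial_\rho V_{jl})(\xi,t\rho,\xi',t\rho')\,dt+\frac{\rho\,(1-\mathsf b)}{\rho^2+\rho'^2}\,\Xi\,V_{jl}.$$
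After increasing $C_0$, this function is supported where $(a,z)\in\mathcal P_{jl}$. On that set, $\Delta=z-\rho-\rho'$ gives
$$|d|\le C\mathfrak m,\qquad\mathfrak m:=(m^4+\rho^2+\rho'^2)^{1/4}.\tag{3.5}$$

If $r_1$ and $\varepsilon$ are small, $(a,z)\in\mathcal P_{jl}$ implies $|p+q|\le r'$ in the original variables. By (3.5), it also implies $\Xi=1$ wherever $\mathsf b\ne0$. In particular $A_{jl}$ is supported in $U\times U$. Lemma 3.2 and Taylor's formula now yield the division identity
$$g_j^L\otimes g_l^L+g_l^L\otimes g_j^L=\mathsf bF_{jl}=V_{jl}-\rho A_{jl}-(\rho A_{jl})^*-(1-\Xi)V_{jl}.\tag{3.6}$$

### 3.3. Choice of the weight

Let $\mu\le C/\varepsilon$ run over $1,2,4,\dots$. Let $s$ run over the points of $\mu\mathbb Z$ such that $[s,s+\mu)$ meets $J$. With a large fixed $C_1$, put
$$\mathcal B_{\mu,s}=U\cap\{|\xi-s|\le C_1\mu,\ |\rho|\le C_1\mu^2\},$$
$$\beta_{\mu,s}=\mu^{-3/4}(1+\rho^2)^{3/16}\,1_{\mathcal B_{\mu,s}},\qquad\ell_{\mu,s}x=\Big(\frac{x_\parallel+\phi'(s)x_\perp}{\mu},\ x_\perp\Big).$$
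Put also $\beta_\infty=(\varepsilon+\mathsf s^2)^{1/2}$ and $\ell_\infty x=(\varepsilon x_\parallel,x_\perp)$. We take
$$w=\sum_LL^{-1/2}u^L+\sum_{\mu,s}\beta_{\mu,s}\,\omega^{\ell_{\mu,s}}\beta_{\mu,s}+\beta_\infty\,\omega^{\ell_\infty}\beta_\infty.$$

For fixed $\mu$, the boxes $\mathcal B_{\mu,s}$ have bounded overlap. A given $p$ belongs to one of them only if $\mu^4\ge c(1+\rho^2)$. Summing geometric series gives
$$\sum_{\mu,s}\beta_{\mu,s}^2\le C,\qquad\sum_{\mu,s}\mu\,\beta_{\mu,s}^2\le C(1+\rho^2)^{1/4}\,1_U.$$
Moreover $\omega\le1$, $\int\omega^{\ell_{\mu,s}}=\pi\mu$ and $\int\omega^{\ell_\infty}=\pi/\varepsilon$. By (2.1), $\int u^L_y\,dy\le C/L$. These facts prove (3.3).

### 3.4. Proof of the overlap estimate

We prove (3.4). All families are indexed by $(j,l)\in J^2$. Since only symmetric parts matter, the left side of (3.4) is a fixed multiple of $[g_j^1\otimes g_l^1+g_l^1\otimes g_j^1]^2$.

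*First step: passage from $g^1$ to $g^{L_{jl}}$.* Put $\dot g_j^K=g_j^{2K}-g_j^K$. Then
$$g_j^L\otimes g_l^L-g_j^1\otimes g_l^1=\sum_{K=1,2,4,\dots,L/2}\big(\dot g_j^K\otimes g_l^{2K}+g_j^K\otimes\dot g_l^K\big).$$
For the values of $K$ that occur, $\dot g_j^K$ is supported in $U\cap\{|\rho|\ge K/2\}$. We also have
$$\sum_l|g_l^{2K}\rangle\langle g_l^{2K}|\le CKu^{2K},\qquad u^{2K}\le(2K)^{1/2}w.$$
Lemma 2.1(i), (2.1) and (3.2) give
$$[\dot g_j^K\otimes g_l^{2K}]^2\le CK^{3/2}\Big\langle\sum_j|\dot g_j^K|^2\Big\rangle\le CK^{-1/2}\varepsilon^{-4}\mathcal E.$$
The other term obeys the same bound. Restricting to the pairs with $L_{jl}\ge2K$ only decreases the seminorms, and these are summable in $K$. It therefore suffices to bound the squared seminorm of each term on the right of (3.6) by $C\varepsilon^{-4}\mathcal E$.

*Second step: the contact term.* Discard the weight and apply Plancherel's formula in $y$. We have $\sum_{j,l}|\chi_{jl}|^2\le C$. In the dilated variables, $f$ has squared norm $C_v\varepsilon^{-3}$. The projection onto $\varphi$ in the relative coordinate is bounded by $1_{\operatorname{supp}\varphi}\le v/v_0$. Hence
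$$[V]^2\le C_v\varepsilon^{-3}\mathcal E.$$

*Third step: the remainder near the arc.* Take a smooth dyadic partition $1=\sum_\mu\psi(\mathfrak m/\mu)$, with $\operatorname{supp}\psi\subset[\frac12,2]$. Fix $\mu$ and $s$, and consider the pairs with $j\in[s,s+\mu)$. By (3.5), $\psi(\mathfrak m/\mu)A_{jl}$ is supported in $\mathcal B_{\mu,s}\times\mathcal B_{\mu,s}$. We apply Lemma 2.2 with $\ell=\ell_{\mu,s}$ and
$$\alpha=\rho\,1_{\mathcal B_{\mu,s}},\qquad\beta=\beta_{\mu,s},\qquad B_{jl}=\mu^{3/4}(1+\rho'^2)^{-3/16}\,\psi(\mathfrak m/\mu)A_{jl}.$$

The vector fields are $\mu^{-1}(\partial_\xi+\phi'(s)\partial_\eta)$, $\partial_\eta$, and their primed copies. The numbers $\xi,\xi',a$ are within $C\mu$ of $s$. Therefore all $X$-derivatives of positive order of $\xi,\xi',a,\rho,\rho',z$ are bounded, and so are those of the original momenta.

In the first term of $A_{jl}$, the function $\chi_{jl}$ is evaluated at $(a,z-(1-t)(\rho+\rho'))$. The derivative $\partial_\rho$ brings a factor $O(1/m+\varepsilon^2)=O(1/m)$, and $|\rho|,|\rho'|\le m$. In the second term, $|\rho|+|\rho'|\ge m/4$. Consequently
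$$|X^\gamma B_{jl}|^2\le\frac{C\mu^{3/2}\,|\rho'|^{-3/4}}{(m+|\rho|+|\rho'|)^2},\qquad|\gamma|\le4.$$

Fix the total momentum $(a,z)$. Only boundedly many pairs $(j,l)$ contribute. We integrate in the variables $(d,\rho')$, with Jacobian one, over $|d|\le C\mu$ and $|\rho'|\le C\mu^2$. For bounded $\mu$ the integral is bounded. For large $\mu$, take a small constant $c_0$ and split the domain in two.

- The region $|\rho|+|\rho'|\ge c_0\mu^2$ contributes at most $C\mu^{3/2}\cdot\mu^{-4}\cdot\mu\cdot\mu^{1/2}=C\mu^{-1}$.
- In the other region, $\mathfrak m\asymp\mu$ forces $m\asymp\mu$. Hence $\Delta=z-\rho-\rho'\asymp\mu^2$ and $|\partial_d\Delta|\asymp\mu$. The change of variable $d\mapsto\rho$ is at most two-to-one, so this region contributes at most
$$C\mu^{1/2}\iint\frac{|\rho'|^{-3/4}\,d\rho\,d\rho'}{(\mu+|\rho|+|\rho'|)^2}\le C\mu^{-1/4}.$$

Thus $\mathcal C\le C\mu^{-1/4}$. Squared seminorms add over $s$, and the boxes have bounded overlap. With (3.2) we obtain
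$$[\rho\,\psi(\mathfrak m/\mu)A]^2\le C\mu^{-1/4}\varepsilon^{-4}\mathcal E.$$
The triangle inequality in $\mu$ gives $[\rho A]^2\le C\varepsilon^{-4}\mathcal E$.

*Fourth step: the remainder far from the arc.* By (3.1), we can write $(1-\Xi)V_{jl}=W_{jl}+W_{jl}^*$, where
$$W_{jl}=\mathsf s(p)\beta_\infty(q)B_{jl},\qquad B_{jl}=\frac{\mathsf s(p)\,(1-\Xi)V_{jl}}{(\mathsf s(p)^2+\mathsf s(q)^2)\,\beta_\infty(q)}.$$
For $\ell=\ell_\infty$, the vector fields are $\varepsilon^2$ times the derivatives in the original momenta. The $X$-derivatives of $a$ and $z$ are again bounded. Returning to the original variables,
$$\mathcal C\le C\varepsilon^{-3}\sup_P\sum_{|\gamma|\le4}\int\frac{|\partial^\gamma f(P/2-q)|^2}{\varepsilon+\mathsf s(q)^2}\,dq\le C_v\varepsilon^{-7/2}.$$
Lemma 2.2 gives $[(1-\Xi)V]^2\le C_v\varepsilon^{-7/2}\mathcal E$.

Altogether, the left side of (3.4) is at most $(C+C_v\varepsilon^{1/2})\varepsilon^{-4}\mathcal E$. This proves Proposition 3.1. ∎

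**Remark 3.3.** For the contact interaction, take $f=1$ and $\mathcal E=\langle(1+|p|^2)^2\delta^2\rangle$. Then $V_{jl}$ depends only on $p+q$, so its pairing with $\Psi$ vanishes and the second step disappears. In the fourth step, replace $\mathsf s$ by $(1+|p|^2)\mathsf s$ everywhere except in $\beta_\infty$. The integrand in $\mathcal C$ then decays like $|q|^{-4}$, and the same bound follows. So Proposition 3.1 holds in this case too.

## 4. End of the proof of Theorem 1.1

### 4.1. Upper bound

Use the axes of (H2), and fix a nonzero $\Phi\in C_c^\infty((0,1)^2)$. The function
$$e^{ip_0\cdot x}(\mathbf e_0+\mathbf e_1D_\parallel)\big(\Phi(\varepsilon x_\parallel,\varepsilon^2x_\perp)\big)$$
is supported in a rectangle of area $\varepsilon^{-3}$. After normalization, its energy is at most $C\varepsilon^4$, by (H2).

Take $\varepsilon^3=2n$. For small $n$ and large $\Lambda$, the square contains $N$ translates of this rectangle, at mutual distances larger than the range of $v$. The symmetrized product of the $N$ orthonormal translates has no interaction energy, and its kinetic energy is at most $C\varepsilon^4N$. Hence $e(n)\le c_+n^{4/3}$.

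### 4.2. Lower bound

First let $\Psi$ be scalar and supported in $\Lambda^N$. Cover $\Gamma$ by finitely many of the arcs $\{|p_1|<r_1/2\}$ of Section 3.1, and use both parities of $J$ for each arc. Below, $\sum$ runs over these finitely many choices.

By (2.1), $\int u_y\,dy\ge\sum_j|g_j^1|^2$. For small $\varepsilon$, the sets $\{g_j^1=1\}$ from all the choices cover $\{\delta\le c\varepsilon^2\}$. Hence
$$\sum\int\langle u_y\rangle\,dy\ge N-C\varepsilon^{-4}\mathcal E.$$

Let $\Lambda^+$ be the neighbourhood of $\Lambda$ of width $R_\varepsilon$. The packets are finitely many Schwartz functions. By Young's inequality, we can choose $R_\varepsilon$, independently of $N$ and $\Lambda$, so that the points $y$ outside the dilated image of $\Lambda^+$ contribute at most $N/2$ to this sum.

That image has area $\varepsilon^3|\Lambda^+|$. Integrate Lemma 2.1(ii) over it, and use Proposition 3.1. We get
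$$C\varepsilon^{-4}\mathcal E\ge\lambda N-C\lambda\varepsilon^{-4}\mathcal E-C\lambda^2(N+\varepsilon^{-4}\mathcal E)-C\varepsilon^3|\Lambda^+|.$$
A small fixed $\lambda$ gives, for every $N$,
$$\mathcal E\ge c\,\varepsilon^4\big(N-C\varepsilon^3|\Lambda^+|\big).\tag{4.1}$$

Now let $\Psi$ have $S$ internal states. By (H1), we may replace $h$ by the scalar $c\delta^2$. We also drop the interaction between atoms in different states. Each component $\Psi_{\varsigma_1\dots\varsigma_N}$ is symmetric in the variables that carry a given state. Apply (4.1) to each of these groups of variables, with the others frozen. This gives
$$\langle\Psi,H\Psi\rangle\ge c\,\varepsilon^4\big(N-CS\varepsilon^3|\Lambda^+|\big).$$
Choose $\varepsilon^3=n/(2CS)$. Since $|\Lambda^+|/|\Lambda|\to1$, we obtain $e(n)\ge c_-n^{4/3}$. Remark 3.3 covers the contact interaction. ∎

## 5. Alignment of the momenta

We prove Theorem 1.2. Here we use the original variables, and $\zeta,\omega$ stand for $\zeta(\cdot/R),\omega(\cdot/R)$.

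**Lemma 5.1.** *Let $p_0,q_0$ lie on the unit circle, with $q_0\ne\pm p_0$. There is a neighbourhood $O$ of $(p_0,q_0)$ such that, for large $R$ and on symmetric functions,*
$$(\zeta\otimes\zeta)\,1_O\,(\zeta\otimes\zeta)\le C_{O,v}R^2\log R\,\big((\omega\otimes\omega)\,v+\mathsf s\omega\mathsf s\otimes\omega+\omega\otimes\mathsf s\omega\mathsf s\big).$$

**Proof:** The functions $P=p+q$, $\rho=\mathsf s(p)$ and $\rho'=\mathsf s(q)$ are coordinates near $(p_0,q_0)$. Let $\mathcal O$ be a small box in these coordinates, disjoint from its exchanged image $\mathcal O^*$. Two distinct circles meet in at most two points. Hence, for $P$ near $p_0+q_0$ and $\rho,\rho'$ small, we have $(p,q)\in\mathcal O\cup\mathcal O^*$. Take a much smaller neighbourhood $O\subset\mathcal O$.

Let $\|g\|=1$, with $g$ supported in $O$ in momentum space, and let $G=(\zeta\otimes\zeta)g$. For large $R$, $G$ is supported near $O$. Write $\partial_R=R^{-1}\partial$ for momentum derivatives. Then $\|\partial_R^\gamma G\|\le C_\gamma$. Sobolev's inequality in $(\rho,\rho')$, at scale $1/R$, gives
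$$\sup_{\rho,\rho'}\int|\partial_R^\gamma G|^2\,dP\le C_\gamma R^2.\tag{5.1}$$

Let $\chi(P)$ be the value of $G/f$ at the point $(P,0,0)$ of $\mathcal O$, where $|k|\le1$. Put $V=\chi(P)f(k)$. Then $\|\partial_R^\gamma\chi\|^2\le CR^2$ and $\|\partial_R^\gamma V\|^2\le C_vR^2$.

The function $W=G+G^*-V$ vanishes when $\rho=\rho'=0$. Let $\mathsf b=b(R\rho)b(R\rho')$. Apply Taylor's formula at fixed $P$ to $W$ on the support of $\mathsf b$, and divide $(1-\mathsf b)W$ by $\rho^2+\rho'^2$, as in Section 3.2. This gives $W=\rho A_1+\rho'A_2$.

By (5.1), the Taylor part contributes $O(R^2)$ to $\|\partial_R^\gamma A_i\|^2$: the extra derivative costs $R^2$, and the domain in $(\rho,\rho')$ has area $O(R^{-2})$. The other part contributes at most
$$CR^2+CR^2\sup_{P\in\operatorname{supp}\chi}\sum_{|\gamma|\le4}\int\frac{|\partial^\gamma f(k)|^2\,dk}{R^{-2}+\rho^2+\rho'^2}\le C_vR^2\log R.$$
Thus $(\omega\otimes\omega)^{-1/2}$, applied to any of $V,A_1,A_2$, gives a vector of squared norm at most $C_vR^2\log R$.

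For symmetric $\psi$,
$$2\langle G,\psi\rangle=\langle V,\psi\rangle+\langle A_1,\mathsf s(p)\psi\rangle+\langle A_2,\mathsf s(q)\psi\rangle.$$
In position space, $V$ is supported where $v\ge v_0$. Apply Cauchy–Schwarz and take the supremum over $g$. ∎

Apply the lemma to each component of $\Psi$ with $\varsigma_i=\varsigma_j$. Use Lemma 2.1(i) with $w=\omega_y$, and integrate in $y$. This gives
$$\mathcal M(O)\le C_{O,v}R^2\log R\,\langle\Psi,H\Psi\rangle.$$

Finitely many such sets $O$ cover $K_\theta\cap\Gamma^2$. On the rest of $K_\theta$, one of $\delta(p),\delta(q)$ exceeds some $\theta'>0$. Multiplication by $\zeta$ shifts momenta by $O(1/R)$, so we may insert the projection $1_{\{\delta\ge\theta'/2\}}$ in front of $\Psi$. By Lemma 2.1(i), this part has measure at most
$$C\langle1_{\{\delta\ge\theta'/2\}}\rangle\le C_\theta\langle\Psi,H\Psi\rangle.$$

It remains to bound $\mathcal M(\mathbb R^4)$ from below. Put $\sigma=\sum_i\zeta(x_i-y)^2$ and $Z=1+\sum_i\omega(x_i-y)$. The integrand is the expectation of a function that is at least
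$$\frac{\sigma^2}{SZ}-1\ge\frac{2\lambda\sigma-\lambda^2Z}S-1.$$
Integrate over the $y$ within distance $CR$ of $\Lambda$, with $\lambda$ small and fixed. We get
$$\mathcal M(\mathbb R^4)\ge cN-C|\Lambda|/R^2\ge c'N.$$
This proves Theorem 1.2. ∎

## 6. The single beam at critical intensity

We prove Theorem 1.3. The choice $M=1$ shows that $\mathcal A<\infty$.

### 6.1. Trial states

Let $\Phi$ be admissible in the definition of $\mathcal A$. Dilate it by $(\varepsilon^{-1},\varepsilon^{-2})$, and apply the differential operator $\mathbf e(D)=(-D_\parallel/2,1)$ to each atom. For small $\varepsilon$, the resulting state has no interaction energy. Since
$$\langle\mathbf e,h_B\mathbf e\rangle=\tfrac14p_1^4+p_2^2(1+\tfrac14p_1^2),$$
its normalized energy is $\varepsilon^4(\mathcal T(\Phi)+o(1))$.

Tile $\Lambda$ with copies separated by the range of $v$, with $M\varepsilon^3/|\Omega|=(1+o(1))n$. Fewer than $M$ atoms are left over, and we put them in separate boxes. This gives $\limsup_{n\to0}e(n)/n^{4/3}\le\mathcal A$. By Theorem 1.1, $\mathcal A>0$.

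### 6.2. Reduction to a fixed box

Let $P_\pm$ project on the first and second components of $\mathbb C^2$. Minimizing over the first component gives
$$h_B\ge\Big(\frac{p_1^4}{4+p_1^2}+p_2^2\Big)P_-.$$
Moreover $\sigma_3\mathsf D+\mathsf D\sigma_3=4P_+$, so $2\langle P_+\rangle\le(N\langle\Psi,H\Psi\rangle)^{1/2}$. In a state of energy $O(n^{4/3}N)$, the second component therefore carries $(1-O(n^{2/3}))N$ atoms on average. We keep only these atoms.

Dilate as in Section 3.1, with $\varepsilon^3=n$, and divide the energy by $\varepsilon^4$. We obtain scalar bosons in a region of area $(1+o(1))N$, with
$$t_\varepsilon=\frac{\xi^4}{4+\varepsilon^2\xi^2}+\eta^2,\qquad v_\varepsilon(x)=\varepsilon^{-4}v(x_\parallel/\varepsilon,x_\perp/\varepsilon^2).$$
Let $E_\varepsilon(M)$ be the lowest energy of $M$ such bosons supported in a fixed square $\Omega$.

**Lemma 6.1.** *One has $\liminf_{\varepsilon\to0}E_\varepsilon(M)\ge\mathcal AM^{7/3}|\Omega|^{-4/3}$.*

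**Proof:** Let $\Phi_\varepsilon$ be normalized states with bounded energy. For $\varepsilon\le1$ we have $t_\varepsilon\ge t_1$, which tends to infinity at infinity. So a subsequence converges in $L^2$ to some $\Phi$. By Fatou's lemma, $\mathcal T(\Phi)$ is at most the lower limit of the energies.

Let $\varphi_\varepsilon$ be the dilated probability density $\varphi$, with transform $f_\varepsilon=f(\varepsilon\xi,\varepsilon^2\eta)$. Since $\varphi_\varepsilon\le C_v\varepsilon v_\varepsilon$, the function
$$\int\varphi_\varepsilon(x_1-x_2)\Phi_\varepsilon\,dx_1$$
tends to zero in $L^2$.

Consider in this integral the frequencies of $x_1$ larger than $K$. By Cauchy–Schwarz, their contribution has squared norm at most
$$C\int_{|(\xi,\eta)|>K}\frac{f_\varepsilon^2}{t_\varepsilon}\le C\int_{|(\xi,\eta)|>K}\frac{d\xi\,d\eta}{\xi^4+\eta^2}+C_v\varepsilon.$$
The last term accounts for $|\xi|>1/\varepsilon$. The integral on the right tends to zero as $K\to\infty$, and the frequencies below $K$ pass to the limit. Hence $\Phi$ has zero trace on $\{x_1=x_2\}$ and, by symmetry, on every diagonal.

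Let $\mathsf r(x)=(x_\parallel^4+x_\perp^2)^{1/4}$, and multiply $\Phi$ by
$$\prod_{i<j}\big(1-b(\mathsf r(x_i-x_j)/s)\big).$$
By Lemma A.1 and dominated convergence, the product tends to $\Phi$ in $L^2$ and in the norm $\mathcal T^{1/2}$, as $s\to0$. After mollification it is admissible in a slightly larger square. The definition of $\mathcal A$ concludes the proof. ∎

We finish with a box decomposition, as in [LY]. Fix $\theta>0$. Since $v\ge0$, the energy $E_\varepsilon(M)$ is superadditive in $M$. For small $\varepsilon$ and *all* $M$, it follows that
$$E_\varepsilon(M)\ge(1-\theta)\,\mathcal A\,\big(\tfrac73M-\tfrac43|\Omega|\big).\tag{6.1}$$
Indeed, fix $M_0$ with $(M_0/|\Omega|)^{4/3}\ge14/3$. For $M\le M_0$, use Lemma 6.1 and convexity. For $M>M_0$, use $E_\varepsilon(M)\ge\frac M{2M_0}E_\varepsilon(M_0)$.

Take a smooth real function $\zeta_0$, supported in a square of side $1+\theta$, with $\sum_{a\in\mathbb Z^2}\zeta_0(x-a)^2=1$. Localize every atom with the partition $\zeta_0(x/K-a)$, and average over the translations of the grid. The interaction is unchanged, and we drop it between different cells.

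The symbol $t_\varepsilon$ is replaced by its convolution with a probability density whose second and fourth moments are $O_\theta(K^{-2})$. Uniformly in $\varepsilon$,
$$t_\varepsilon(p+q)\le(1+\theta)t_\varepsilon(p)+C_\theta(|q|^2+|q|^4).$$
So for large fixed $K$ the new symbol is at most $(1+\theta)t_\varepsilon+\theta$.

There are $(1+o(1))N/K^2$ cells, each with $|\Omega|=(1+\theta)^2K^2$. Summing (6.1) over them gives
$$(1+\theta)\liminf_{n\to0}\frac{e(n)}{n^{4/3}}+\theta\ge(1-\theta)\,\mathcal A\,\big(\tfrac73-\tfrac43(1+\theta)^2\big).$$
Let $\theta\to0$. This proves Theorem 1.3. ∎

## 7. Further comments

The lower bound of Theorem 1.1 and Theorem 1.2 use only the repulsion between atoms in the same internal state. They hold unchanged for state-dependent repulsive potentials whose same-state parts satisfy our assumptions.

Three questions are left open.

- We do not prove that $e(n)/n^{4/3}$ converges for the Rashba gas. The analysis of [GLG] suggests that the constant involves two opposite momenta that decouple logarithmically.
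- Theorem 1.2 gives order on a diverging scale. It does not give long-range order or condensation.
- For a sphere of minima in three dimensions, $p+q$ no longer determines the pair $\{p,q\}$. The division (3.6) fails there, and our argument does not exclude fermion-like states.

## Appendix A. An anisotropic Hardy inequality

**Lemma A.1.** *Let $\mathsf r(x)=(x_\parallel^4+x_\perp^2)^{1/4}$. If $g,\ \partial_\parallel^2g,\ \partial_\perp g\in L^2(\mathbb R^2)$, then $g$ is continuous. If moreover $g(0)=0$, then*
$$\int_{\mathsf r\le1}\frac{|g|^2}{\mathsf r^4}+\frac{|\partial_\parallel g|^2}{\mathsf r^2}\le C\big(\|g\|^2+\|\partial_\parallel^2g\|^2+\|\partial_\perp g\|^2\big).$$

**Proof:** Write $g=\sum_{a\ge0}g_a$. Here $g_a$ is the part of $g$ with frequencies in $\{2^{a-1}<\mathsf r\le2^a\}$, or in $\{\mathsf r\le1\}$ when $a=0$. Put $c_a=4^a\|g_a\|$. Then $\sum c_a^2$ is bounded by the right-hand side.

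The frequency set has area $O(8^a)$. Hence
$$\|g_a\|_\infty\le C2^{-a/2}c_a,\qquad\|\partial_\parallel g_a\|_\infty\le C2^{a/2}c_a,$$
$$|g_a(x)-g_a(0)|\le C2^{a/2}c_a\,\mathsf r(x)\qquad\text{for }\mathsf r(x)\le2^{-a}.$$
The first bound gives continuity. The set $Q_s=\{\mathsf r\le2^{-s}\}$ has area $O(8^{-s})$. Use the last two bounds when $a\le s$. When $a>s$, use the $L^2$ norms and the first bound. In both cases
$$4^s\|g_a-g_a(0)\|_{L^2(Q_s)}+2^s\|\partial_\parallel g_a\|_{L^2(Q_s)}\le C2^{-|a-s|/2}c_a.$$
Sum over $a$, using $\sum_ag_a(0)=0$. Then square and sum over $s\ge0$. ∎

## References

[AN] A. Aftalion, F. Nier, Adiabatic approximation for a two-level atom in a light beam, Ann. Fac. Sci. Toulouse Math. 22 (2013).

[BRK] E. Berg, M. Rudner, S. Kivelson, Electronic liquid crystalline phases in a two-dimensional Rashba system, Phys. Rev. B 85 (2012), 035116.

[CJS] D. Campbell, G. Juzeliūnas, I. Spielman, Realistic Rashba and Dresselhaus spin-orbit coupling for neutral atoms, Phys. Rev. A 84 (2011), 025602.

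[Co] A. Córdoba, The Kakeya maximal function and the spherical summation multipliers, Amer. J. Math. 99 (1977), 1–22.

[DGJO] J. Dalibard, F. Gerbier, G. Juzeliūnas, P. Öhberg, Artificial gauge potentials for neutral atoms, Rev. Mod. Phys. 83 (2011), 1523.

[DS] G. Di Fratta, V. Slastikov, The triangular Abrikosov constant and the Thomas–Fermi Γ-limit of rotating Bose–Einstein condensates, arXiv:2611.17543.

[Dy] F. Dyson, Ground-state energy of a hard-sphere gas, Phys. Rev. 106 (1957), 20–26.

[Fe] C. Fefferman, A note on spherical summation multipliers, Israel J. Math. 15 (1973), 44–52.

[GLG] S. Gopalakrishnan, A. Lamacraft, P. Goldbart, Universal phase structure of dilute Bose gases with Rashba spin-orbit coupling, Phys. Rev. A 84 (2011), 061604.

[JD] B. Juliá-Díaz et al., Strongly correlated states of a small cold atomic cloud from geometric gauge fields, arXiv:1105.5021.

[LPS] D. Lundholm, F. Portmann, J. P. Solovej, Lieb–Thirring bounds for interacting Bose gases, Comm. Math. Phys. 335 (2015), 1019–1056.

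[LSS] E. Lieb, R. Seiringer, J. P. Solovej, Ground-state energy of the low-density Fermi gas, Phys. Rev. A 71 (2005), 053605.

[LY] E. Lieb, J. Yngvason, The ground state energy of a dilute two-dimensional Bose gas, J. Stat. Phys. 103 (2001), 509–526.

[OA] OpenAI, A Fock-space inequality and the Laughlin spectral gap, preprint (2026).

[RNG] J. Radić, S. Natu, V. Galitski, Strong correlation effects in a two-dimensional Bose gas with quartic dispersion, Phys. Rev. A 91 (2015), 063634.

[Se] R. Seeley, Extension of $C^\infty$ functions defined in a half space, Proc. Amer. Math. Soc. 15 (1964), 625–626.

[SGK] T. Sedrakyan, V. Galitski, A. Kamenev, Statistical transmutation in Floquet driven optical lattices, Phys. Rev. Lett. 115 (2015), 195301.

[SKG] T. Sedrakyan, A. Kamenev, L. Glazman, Composite fermion state of spin-orbit-coupled bosons, Phys. Rev. A 86 (2012), 063639.

[WGJZ] C. Wang, C. Gao, C.-M. Jian, H. Zhai, Spin-orbit coupled spinor Bose–Einstein condensates, Phys. Rev. Lett. 105 (2010), 160403.

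[Wh] H. Whitney, Differentiable even functions, Duke Math. J. 10 (1943), 159–160.
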